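\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Boundedness of Fano pairs at and below the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $(s,\theta)$ with $0\le s\le d$ for which the inequality $\alpha(X,B)^s(-(K_X+B))^d>\theta$ bounds the varieties underlying $d$-dimensional klt weak Fano pairs. At the critical exponent $s=d-1$, boundedness holds exactly when $\theta$ exceeds an extremal constant of dimension $d-1$; this threshold is $1$ for surfaces and $2$ for threefolds. At the same exponent, birational boundedness holds for every $\theta>0$. For varieties with reductive automorphism group, boundedness holds for all $s>d-2$, and this range is optimal.
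\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\bC$, and boundaries may have real coefficients. For a klt weak Fano pair $(X,B)$ of dimension $d$ we write $v(X,B)=(-(K_X+B))^d$, and $\alpha(X,B)$ for its alpha-invariant.

By Birkar's theorem \cite{Bir21}, Fano varieties of fixed dimension are bounded once their log discrepancies stay away from zero. Jiang \cite{Jia20} replaced this local condition by a global one: klt Fano varieties with $\alpha(X)^d(-K_X)^d>\theta$ are bounded. He asked how far the exponent of $\alpha$ can be lowered, and Chen gave the following answer.

\begin{thm}[{\cite[Theorem 1.4]{Che18}}]\label{chen}
Given $d$, $\theta>0$, $s>d-1$ and a finite set $\mathscr R\subset[0,1]\cap\bQ$, the $d$-dimensional klt Fano pairs $(X,B)$ with coefficients in the hyperstandard set $\Phi(\mathscr R)$ and with $\alpha(X,B)^s\,v(X,B)>\theta$ are log bounded.
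\end{thm}

Chen later allowed DCC coefficients \cite{Che20}. For $s=d$, Li, Liu and Xu allow arbitrary rational coefficients.

\begin{thm}[{\cite[Corollary 6.14]{LLX}}]\label{llx}
Given $d$ and $\theta>0$, the $d$-dimensional varieties $X$ carrying a $\bQ$-boundary $B$ such that $(X,B)$ is klt weak Fano and $\alpha(X,B)^d\,v(X,B)>\theta$ are bounded.
\end{thm}

Chen also proved that $\alpha^{d-1}v$ is bounded above in each dimension. Together with Theorem \ref{llx}, this covers $d-1<s\le d$ without restriction on the coefficients. These results say nothing at $s=d-1$, where the unbounded family $\bP(1^d,m)$ has $\alpha^{d-1}v=1+d/m$. We study this exponent and the smaller ones.

For $d\ge2$, $0\le s\le d$ and $\theta>0$, let $\PP(d,s,\theta)$ be the set of $d$-dimensional varieties $X$ carrying a boundary $B$ such that $(X,B)$ is klt weak Fano and
\[\alpha(X,B)^s\,v(X,B)>\theta .\]
Put
\[c_n=\sup\bigl\{\min\{\alpha(Z,\Delta),1\}^n\,v(Z,\Delta)\ \big|\ (Z,\Delta)\text{ klt weak Fano},\ \dim Z=n\bigr\}.\]
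The example $(\bP^1)^n$ and Koll\'ar's inequality \cite[Theorem 6.7.1]{Kol97} give $n!\le c_n\le n^n$. Our main theorem is the following.

\begin{thm}\label{main}
The set $\PP(d,s,\theta)$ is bounded if and only if
\begin{enumerate}
\item $s>d-1$, or
\item $s=d-1$ and $\theta>c_{d-1}$.
\end{enumerate}
In these cases, the corresponding pairs whose nonzero coefficients are at least a fixed positive number are log bounded. In all other cases, except possibly $(s,\theta)=(d-1,c_{d-1})$, boundedness already fails for klt Fano varieties with $B=0$.
\end{thm}

We will show that $c_1=1$ and $c_2=2$, which gives explicit statements.

\begin{cor}\label{explicit}
The $d$-dimensional klt Fano varieties with $\alpha(X)^{d-1}(-K_X)^d>\theta$ are bounded if $\theta>(d-1)^{d-1}$. For $d=2,3$, they are bounded if and only if $\theta>d-1$.
\end{cor}

Birational boundedness needs no threshold at the critical exponent.

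\begin{thm}\label{bir}
The set $\PP(d,s,\theta)$ is birationally bounded for every $\theta>0$ if and only if
\begin{enumerate}
\item $d=2$, or
\item $d=3$ and $s>1$, or
\item $d\ge4$ and $s\ge d-1$.
\end{enumerate}
\end{thm}

Down to the exponent $d-2$, large automorphism groups are the only obstruction to boundedness.

\begin{thm}\label{aut}
Let $s>d-2$. A subset of $\PP(d,s,\theta)$ is bounded if and only if $\dim\Aut(X)$ is bounded on it. The members of $\PP(d,s,\theta)$ with reductive $\Aut^0(X)$ are bounded, and so are the non-ruled members. On the other hand, the members of $\PP(d,d-2,1)$ with reductive $\Aut^0(X)$ are unbounded.
\end{thm}

The boundedness assertions come from one structure theorem.

\begin{thm}\label{str}
For each $d\ge2$ there is a number $M$ with the following property. Let $(X,B)$ be a $d$-dimensional klt weak Fano pair, and put $\alpha=\alpha(X,B)$ and $v=v(X,B)$. If $\alpha^{d-2}v>M$, then
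\begin{enumerate}
\item $X$ is birational to $Z\times\bP^1$ for a klt Fano pair $(Z,\Delta)$ with
\[\alpha(Z,\Delta)\ge1\quad\text{and}\quad v(Z,\Delta)\ge\alpha^{d-1}v-M\alpha;\]
\item $(d-1)!\,\dim\Aut(X)\ge v-M\alpha^{2-d}$.
\end{enumerate}
\end{thm}

\begin{remark}
Consequently every $d$-dimensional klt weak Fano pair satisfies
\[v\le\min\bigl\{c_{d-1}\alpha^{1-d},\ (d-1)!\,\dim\Aut(X)\bigr\}+M\alpha^{2-d}.\]
This refines Chen's upper bound for $\alpha^{d-1}v$. The constant $c_{d-1}$ is optimal by Corollary \ref{sharp}, and $(d-1)!$ is optimal because of $\bP(1^d,m)$.
\end{remark}

\begin{remark}
We do not compute $c_n$ for $n\ge3$. It is not always $n!$. If $d$ is an odd prime, the quotient of $\bP^{d-1}$ by the Heisenberg action of $(\bZ/d)^2$ has $\alpha\ge1$ by \cite[Theorem 1.15]{CS14}, so $c_{d-1}\ge d^{d-3}$. For such $d$ the constant in Corollary \ref{explicit} is therefore optimal up to a factor smaller than $d^2$.
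\end{remark}

The proof of Theorem \ref{str} starts by passing to a Mori fibre space, as in the volume estimates of \cite{Jia14,BDY26}. Jiang's inequality for moving subvarieties shows that it is a conic bundle. We then evaluate invariants of binary forms along its fibres. This produces a section whose boundary coefficient is close to one, and it compares $-(K_X+B)$ with a divisor from the base with almost no loss of volume.

\section{Preliminaries}

Our terminology follows \cite{KM98}. We use the results of \cite{BCHM} on terminal models, Mori fibre spaces and varieties of Fano type, and the Hodge-type inequalities of \cite[Section 1.6]{Laz04}.

\subsection{Pairs and alpha-invariants}
A pair $(X,B)$ is \emph{weak Fano} if $L=-(K_X+B)$ is nef and big. If it is also klt, $\alpha(X,B)$ is the infimum of the log canonical thresholds of effective divisors $D\sim_\bR L$. For rational $B$ it suffices to take $D\sim_\bQ L$.

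For $\bQ$-divisors we write $D\preceq D'$ if $D'-D$ is $\bQ$-linearly equivalent to an effective divisor. On a normal projective variety, a nonzero effective divisor is never $\preceq0$.

\begin{lem}\label{approx}
Let $(X,B)$ be klt weak Fano, $L=-(K_X+B)$ and $\alpha=\alpha(X,B)$.
\begin{enumerate}
\item There are klt weak Fano pairs $(X,B_i)$ with $B_i$ rational, $v(X,B_i)\to v(X,B)$ and $\liminf\alpha(X,B_i)\ge\alpha$.
\item If $B$ and $t$ are rational and $0<t<\min\{\alpha,1\}$, there is a klt pair $(X,B')$ with $-(K_X+B')\sim_\bQ tL$ and $\alpha(X,B')>1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The nef cone of $X$ is rational polyhedral. So the effective $B'$ supported on $\operatorname{Supp}B$ with $-(K_X+B')$ $\bR$-Cartier and nef form a rational polyhedron. Take rational $B_i\to B$ in its smallest face containing $B$. Given $0<\eta<1$, for large $i$ the divisor $(1+\eta)L+K_X+B_i$ is big and $B_i=(1-\eta)B+\eta B_i'$ with $(X,B_i')$ klt. By convexity, $\alpha(X,B_i)\ge\frac{1-\eta}{1+\eta}\alpha$.

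(2) Let $G\in|mL|$ be general, with $m$ large and divisible, and put $B'=B+\frac{1-t}mG$. Since $(X,B+G)$ is lc, convexity gives $\alpha(X,B')\ge(1-\frac{1-t}m)\alpha/t>1$.
\end{proof}

Thus Theorem \ref{llx} holds for real boundaries. Also, $c_n$ is the supremum of $v(Z,\Delta)$ over $n$-dimensional klt weak Fano pairs with $\Delta$ rational and $\alpha(Z,\Delta)\ge1$.

\subsection{Bounded families}
A set of varieties is \emph{bounded} (resp.\ \emph{birationally bounded}) if its members are isomorphic (resp.\ birational) to fibres of one projective morphism of schemes of finite type. For \emph{log boundedness} the supports of the boundaries must also lie in such a family. The members of a birationally bounded set have smooth projective models of finitely many diffeomorphism types, by resolution and Noetherian induction.

\begin{lem}\label{bdd}
Consider the $n$-dimensional klt weak Fano pairs $(Z,\Delta)$ with $Z$ in a fixed bounded set, and put $L=-(K_Z+\Delta)$.
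\begin{enumerate}
\item The numbers $L^n$ are bounded above. The pairs whose nonzero coefficients are at least a fixed positive number are log bounded.
\item There is an integer $\rho$ such that, if $\Delta$ is rational and $L^n\ge\frac12$, then $\Pic(Z)_\bQ$ is spanned by Cartier divisors $D_1,\dots,D_\rho$ with $-\rho L\preceq D_j\preceq\rho L$.
\end{enumerate}
\end{lem}

\begin{proof}
The family provides very ample divisors $A$ of bounded degree. By adjunction, $(L+\Delta)\cdot A^{n-1}\le(n-1)A^n+2$. This bounds the degree of $\Delta$ and, by the Hodge-type inequalities, all the numbers $L^i\cdot A^{n-i}$. This proves (1).

For (2), use Noetherian induction on the base of the family. We may assume that the base is irreducible, that the family is flat and topologically locally trivial, and that all fibres have $H^1(\OO)=H^2(\OO)=0$. Then $\Pic=H^2(\,\cdot\,,\bZ)$ on each fibre. After a generically finite base change and shrinking, finitely many line bundles on the total space generate the Picard group of the geometric generic fibre. They generate $H^2$ of a very general fibre, hence of every fibre. We get a bounded number of generators $D_j$, with $CA\pm D_j$ ample for a uniform $C$. Finally, $\lambda L-A$ is big for $\lambda>nL^{n-1}\cdot A/L^n$ by Siu's inequality \cite[Theorem 2.2.15]{Laz04}.
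\end{proof}

\subsection{Moving subvarieties and adjoint divisors}

\begin{lem}[Jiang]\label{jiang}
Let $(X,B)$ be klt weak Fano of dimension $d$ with $B$ rational, and put $L=-(K_X+B)$. Every $k$-dimensional subvariety $G$ through a very general point satisfies
\[L^k\cdot G\ge d^{-d}\,\alpha(X,B)^{d-k}L^d.\]
\end{lem}

This is \cite[Lemma 3.1]{Jia20}, extended to pairs in \cite[Section 2]{Che18}; the case $k=0$ is Koll\'ar's inequality. It is stated there for general members of covering families, with $\binom dk(d-k)^{d-k}\le d^d$ in place of $d^d$. Our form follows because the Hilbert scheme has countably many components.

The proof of (2) below uses Frobenius jets, in the manner of Musta\c t\u a and Schwede \cite{MS14}.

\begin{lem}\label{adj}
Let $Z$ be smooth projective of dimension $n\geq1$, let $P$ be a semiample $\bQ$-divisor, and let $w>0$ be rational. Assume that $P^j\cdot G\ge w^j$ for all $j\geq1$ and all $j$-dimensional subvarieties $G$ through a very general point. Then
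\begin{enumerate}
\item $K_Z+\epsilon P$ is big for $\epsilon>2n/w$;
\item if $w>n^2$, then $n!\,h^0(K_Z+\lceil P\rceil)\ge(1-n^2/w)^nP^n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) As $P$ is big, it suffices to show that $K_Z+\frac{2n}wP$ is pseudo-effective. Otherwise an MMP for this divisor ends with a Mori fibre space $Z'$. Its general fibres are covered by curves $\Gamma'$ with $-K_{Z'}\cdot\Gamma'\le2n$, by \cite{MM86}. Let $\Gamma\subset Z$ be the strict transform of a very general one, and let $P'$ be the pushforward of $P$. The negativity lemma gives $P\cdot\Gamma\le P'\cdot\Gamma'<w$, a contradiction.

(2) By \cite[Theorem 3.1]{EKL95}, the hypothesis implies that the Seshadri constant of $P$ at a very general point is at least $w/n$. Fix a rational $\tau\in(n^2/w,1)$ and put $D=K_Z+\lceil P\rceil$. Apply \cite[Theorem 5.1.17]{Laz04} on the ample model of $P$. We get positive integers $r$ and $j>rn$ such that $rP$ and $r\tau P$ are integral, $|r(1-\tau)P|$ is free, and $|r\tau P|$ generates $j$-jets at a general point $z$. Choose $i_0$ with $|D+i_0r\tau P|\neq\emptyset$. We take $z$ outside the base locus of this system and outside $\operatorname{Supp}P$.

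Spread out and specialize to an algebraically closed field of large characteristic $p\nmid r$, preserving these properties and the numbers $h^0(D)$ and $P^n$. Let $q=ri+1$ be a large power of $p$, let $\phi$ be the $q$-th power Frobenius, and put $A=(q-1)(1-\tau)P$. Duality gives
\[\mathcal Hom(\phi_*\OO(A),\OO(D))=\phi_*\OO(A'),\]
where
\[A'=(1-q)K_Z+qD-A=D+ir\tau P+(q-1)(\lceil P\rceil-P).\]
The system $|A'|$ generates $(i-i_0)j$-jets at $z$, and $(i-i_0)j\ge n(q-1)$ for large $q$. Since $\mathfrak m_z^{n(q-1)+1}\subset\mathfrak m_z^{[q]}$, the bundle $\phi_*\OO(A')$, of rank $q^n$, is globally generated at $z$. So there is an injection $\phi_*\OO(A)\to\OO(D)^{\oplus q^n}$, and $h^0(A)\le q^nh^0(D)$. Letting $q\to\infty$ gives $n!\,h^0(D)\ge(1-\tau)^nP^n$. Now let $\tau\to n^2/w$.
\end{proof}

\subsection{Conic bundles and binary forms}\label{conic}
Let $f\colon X\dashrightarrow Z$ be a rational map from a normal projective variety to a smooth projective one. Suppose that it restricts to a smooth proper morphism $X_0\to Z_0$ of nonempty open sets with fibres $\bP^1$. Let $C$ be a general fibre. Every prime divisor disjoint from $X_0$ is vertical.

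A divisorial valuation restricts on $\bC(Z)$ to a trivial or a divisorial one. So, after blowing up $Z$ outside $Z_0$, we assume that every vertical prime divisor $F\subset X$ dominates a prime divisor $Q\subset Z$. Then $f^*$ is defined on $\bQ$-divisors and preserves $\preceq$. Let $m_F$ be the coefficient of $F$ in $f^*Q$.

Let $\OO_X(T)$ be the saturated subsheaf of the tangent sheaf that extends $T_{X_0/Z_0}$. At a general point of $F$, in analytic coordinates $(x_1,\dots,x_d)$, the map $f$ is $(x_1^{m_F},x_2,\dots,x_{d-1})$ and $\OO_X(T)$ is generated by $\partial/\partial x_d$. Hence
\begin{equation}\label{T}
-K_X\sim T-J,\qquad J=f^*K_Z+\sum_F(m_F-1)F.
\end{equation}

\begin{lem}\label{inv}
Let $D$ be a Weil divisor with $D\cdot C=k>0$, and let $s_1,\dots,s_r\in H^0(X,D)$. Let $I\ne0$ be an $\mathrm{SL}_2$-invariant of $r$ binary forms of degree $k$, homogeneous of total degree $e$. Evaluating $I$ on the fibres of $f$ defines a global section
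\[I(s_1,\dots,s_r)\in H^0\bigl(X,eD-\tfrac{ek}2T\bigr).\]
\end{lem}

\begin{proof}
Over a finite extension $K'$ of $\bC(Z)$, choose a coordinate $y$ on the generic fibre and a section $\sigma$ of $\OO(D)$ on it with divisor $k\cdot\infty$. Write $s_j=p_j(y)\sigma$. The expression
\[I(p_1,\dots,p_r)\,\sigma^e(dy)^{ek/2}\]
does not depend on $\sigma$, by homogeneity, or on $y$, by invariance. So it descends to a rational section on $X$. The same formula, used \'etale locally on $Z_0$, shows that it is regular on $X_0$.

Let $F$ be a vertical prime divisor, and let $\nu$ extend $\operatorname{ord}_F$ to $K'(y)$. Let $\xi$ generate $\OO_X(T)$ at the generic point of $F$. Near a general point of $F$, a finite cover is obtained analytically by taking a root of $x_1$. So $\xi$ lifts to a regular vector field tangent to the preimage of $F$, and $\nu(\xi h)\ge\nu(h)$ for all $h\in K'(y)$. Write $\partial_y=c\,\xi$. Since $s_j$ is regular along $F$,
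\[\nu(\partial_y^ip_j)\ge-\nu(\sigma)+i\,\nu(c).\]
By invariance under translations, $I(p_1,\dots,p_r)$ is unchanged when the coefficients of $p_j$ are replaced by the Taylor coefficients $\partial_y^ip_j/i!$. By invariance under the diagonal torus, each monomial in the result has $e$ factors whose orders of differentiation add up to $ek/2$. Thus
\[\nu(I(p_1,\dots,p_r))\ge-e\,\nu(\sigma)+\tfrac{ek}2\nu(c).\]
As a section of $\OO(-T)$, the form $dy$ has order $-\nu(c)$. So our section is regular along $F$.
\end{proof}

\begin{cor}\label{ss}
Let $\Theta\ge0$ be a $\bQ$-divisor on $X$ with $\Theta\cdot C=2b$. If all its horizontal coefficients are at most $b$, then $\Theta\succeq bT$.
\end{cor}

\begin{proof}
We may assume $b>0$. An integral multiple of $\Theta$ cuts out on $C$ a binary form with no root of multiplicity greater than half its degree. By Hilbert's description of null forms, some invariant of positive degree does not vanish on it. Apply Lemma \ref{inv}.
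\end{proof}

\section{Proofs of Theorems}

We first prove the structure theorem, then construct the examples, and finally deduce the other theorems of Section 1.

\begin{thm}\label{tech}
For each $d\ge2$ there is $M_0\ge d^d$ with the following property. Let $(X,B)$ be klt weak Fano of dimension $d$ with $B$ rational, and put $v=v(X,B)$. Let $t$ be rational with $0<t<\min\{\alpha(X,B),1\}$ and $t^{d-2}v>M_0$. Then both conclusions of Theorem \ref{str} hold with $t,M_0$ in place of $\alpha,M$.
\end{thm}

\begin{proof}
By \cite{Bir21}, the volumes of terminal Fano varieties of dimension at most $d$ are bounded by some $v_0$. Take $M_0=\max\{d^dv_0,20d^{d+3}\}$ and put
\[n=d-1,\qquad L=-(K_X+B),\qquad w=d^{-d}t^{d-2}v,\qquad\epsilon=\frac{d^2}w<\frac1{20d}.\]
Vector fields push forward along birational morphisms of normal projective varieties. So we may replace $(X,B)$ by a crepant model with $B\geq0$ and with $X$ terminal and $\bQ$-factorial.

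\smallskip\noindent\emph{Step 1: a conic bundle.}
A $K_X$-MMP ends with a Mori fibre space. Its very general fibre $G'$ is a terminal Fano variety, of dimension $k$ say. Let $G\subset X$ be its strict transform. As $L$ is nef and $B\ge0$, the negativity lemma gives $L^k\cdot G\le(-K_{G'})^k\le v_0$. If $k\ge2$, Lemma \ref{jiang} gives $L^k\cdot G\ge w>v_0$. Hence $k=1$.

The inverse of the MMP is an open immersion outside a subset of codimension at least two, which general fibres avoid. We thus obtain $f\colon X\dashrightarrow Z$ as in Section \ref{conic}, whose notation we keep. Put $\ell=L\cdot C$. By adjunction and Lemma \ref{jiang},
\[B\cdot C=2-\ell,\qquad tw\le\ell\le2.\]

\smallskip\noindent\emph{Step 2: a polarization of the base.}
Choose $m$ such that $mL$ is Cartier and free, and now put $k=m\ell$. By Lemma \ref{inv}, the resultants $\operatorname{Res}(s_1,s_2)$ with $s_1,s_2\in H^0(mL)$ are sections of $2kmL-k^2T$. This divisor has degree zero on $C$, and the resultants have no common zero on $X_0$. They therefore span a free linear system on $Z_0$. After blowing up $Z$ outside $Z_0$, it extends to a free system on $Z$. Denote a member by $m^2H$. Its pullback is the movable part of the system spanned by the resultants on $X$, so
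\begin{equation}\label{res}
f^*H\preceq2\ell L-\ell^2T.
\end{equation}

For a subvariety $G\subset Z$ meeting $Z_0$, let $X_G$ be the closure of its preimage in $X_0$. We claim that for curves
\begin{equation}\label{curve}
H\cdot G\ge L^2\cdot X_G.
\end{equation}
Indeed, general $s_1,s_2$ have $m^2L^2\cdot X_G$ distinct common zeros on $X_G$, all in $X_0$. At $z\in G\cap Z_0$, the corank of their Sylvester matrix is at least the number of common zeros over $z$. So the resultant vanishes to at least this order on each branch of $G$ at $z$. It does not vanish identically on $G$, and \eqref{curve} follows.

Now let $G$ have dimension $j\ge1$ and pass through a very general point. On a resolution of $X_G$ that maps to $G$, let $e_i=L^i\cdot H^{j+1-i}$, with pullbacks understood. Then $e_1=\ell H^j\cdot G$. Cutting by $j-1$ general members of $|m^2H|$ and using \eqref{curve} gives $e_2\le H^j\cdot G$. Also $H^j\cdot G>0$, because $H$ is semiample and, by \eqref{curve}, positive on curves through a very general point. The Hodge-type inequality $e_2^j\ge e_1^{j-1}e_{j+1}$ and Lemma \ref{jiang} now yield
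\begin{equation}\label{deg}
H^j\cdot G\ge\ell^{j-1}L^{j+1}\cdot X_G\ge(tw)^{j-1}\cdot t^{1-j}w=w^j.
\end{equation}
Taking $G=Z$ in the first inequality, and applying Lemma \ref{adj}(1), we get
\begin{equation}\label{J}
H^n\ge\ell^{n-1}v,\qquad-J\preceq-f^*K_Z\preceq\epsilon f^*H.
\end{equation}

\smallskip\noindent\emph{Step 3: a section.}
By \eqref{T} we have $L\sim_\bQ T-B-J$. Substituting in \eqref{res} and using \eqref{J} gives
\begin{equation}\label{key}
(1-4\epsilon)f^*H\preceq\ell(2-\ell)T-2\ell B.
\end{equation}
If all horizontal coefficients of $B$ were at most $1-\ell/2$, the right side would be $\preceq0$ by Corollary \ref{ss}, which is impossible. So $B$ has a horizontal component $E$ with coefficient $1-a$, where $0<a<\ell/2$. From $B\cdot C=2-\ell$ we get
\[E\cdot C=1,\qquad\ell\le1+a.\]
Thus $\bC(X)=\bC(Z)(y)$ for a function $y$ whose only horizontal pole is $E$. We take for $T$ the divisor of $\partial_y$. Then $T=2E+N$ with $N$ vertical and integral.

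Suppose that $\Theta\ge0$ does not contain $E$ and that $\Theta\cdot C=b$. Corollary \ref{ss}, applied to $\Theta+bE$, gives $\Theta\succeq b(E+N)$. In particular,
\begin{equation}\label{LB}
L\succeq\ell E+\ell N,\qquad B\succeq(2-\ell)E+(1+a-\ell)N.
\end{equation}
Inserting the second relation into \eqref{key}, the terms in $E$ cancel, and we obtain $(1-4\epsilon)f^*H\preceq\ell(\ell-2a)N$. Adding the two relations in \eqref{LB} gives $T-J\succeq T+aN$. Therefore
\begin{equation}\label{N}
N\succeq f^*P,\qquad-J\succeq aN\succeq0,\qquad\text{where }P=\frac{1-4\epsilon}{\ell^2}H.
\end{equation}
Here $(1-4\epsilon)/\ell^2\ge1/8$. Comparison with \eqref{J} shows that $a\le8\epsilon$. Hence
\begin{equation}\label{P}
\ell\le1+8\epsilon,\qquad P^n\ge(1-4\epsilon)^n\ell^{-d}v.
\end{equation}

\smallskip\noindent\emph{Step 4: vector fields.}
By \eqref{N}, $N-J\succeq f^*P$. Both sides are vertical, and a function without horizontal poles lies in $\bC(Z)$. So we may change $P$ in its $\bQ$-linear equivalence class to get $N-J\ge f^*P$. Let $N_F$ be the coefficient in $N$ of a vertical prime divisor $F$. The coefficient of $F$ in $f^*(K_Z+\lceil P\rceil)$ is an integer smaller than $N_F-(m_F-1)+m_F$. Hence $f^*(K_Z+\lceil P\rceil)\le N$.

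It follows that $\varphi\,\partial_y$ is a global vector field on $X$ for each $\varphi\in H^0(K_Z+\lceil P\rceil)$. By \eqref{deg}, Lemma \ref{adj}(2) applies to $P$ with $w/8$ in place of $w$. Using \eqref{P},
\[n!\,\dim\Aut(X)\ge(1-8\epsilon)^n(1-4\epsilon)^n(1+8\epsilon)^{-d}v\ge(1-20d\epsilon)v\ge v-M_0t^{2-d}.\]

\smallskip\noindent\emph{Step 5: a Fano model of the base.}
Put $D=L-\ell E$. Then $D\cdot C=0$, and $D\succeq\ell f^*P$ by \eqref{LB} and \eqref{N}. As $X$ is of Fano type, a $D$-MMP $X\dashrightarrow X'$ ends with a contraction $h\colon X'\to Z'$ such that $D_{X'}\sim_\bQ h^*A$ with $A$ ample. Ratios of sections of multiples of $D$ lie in $\bC(Z)$, and they generate this field because $P$ is big. So $Z'$ is birational to $Z$, and
\begin{equation}\label{A}
A^n\ge(\ell P)^n\ge(1-4\epsilon)^n(1+8\epsilon)^{-1}v.
\end{equation}

Take $B'$ from Lemma \ref{approx}(2), and let $\Omega$ be the pushforward of $B'+t\ell E$ to $X'$. Then $K_{X'}+\Omega\sim_\bQ-th^*A$. For any effective $\Gamma\sim_\bQ A$, the divisor $h^*\Gamma$ is the pushforward of an effective $\Gamma_X\sim_\bQ D$. The pair $(X,B'+t(\ell E+\Gamma_X))$ is Calabi--Yau, and it is klt since $\alpha(X,B')>1$. Hence its crepant model $(X',\Omega+th^*\Gamma)$ is klt.

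By the canonical bundle formula \cite[Theorem 0.2]{Amb04}, the moduli b-divisor of $(X',\Omega)\to Z'$ descends to a nef divisor $M_W$ on some resolution $\pi\colon W\to Z'$. The discriminant $\Delta_W$ satisfies
\[K_W+\Delta_W+M_W\sim_\bQ-t\pi^*A,\qquad\pi_*\Delta_W\ge0.\]
Adding $th^*\Gamma$ to $\Omega$ leaves the moduli part unchanged and adds the pullback of $t\Gamma$ to the discriminant. The discriminant of a klt pair has coefficients less than one on every model. Thus $(W,\Delta_W+t\pi^*\Gamma)$ is sub-klt for every $\Gamma$ as above.

The divisor $\epsilon^{-1}M_W+t\pi^*A$ is nef and big. So it is $\bQ$-linearly equivalent to some $\Psi\ge0$ with $(W,\Delta_W+\Psi)$ sub-klt. Put $\Delta=\pi_*(\Delta_W+\epsilon\Psi)$. Then
\[\pi^*(K_{Z'}+\Delta)=K_W+\Delta_W+\epsilon\Psi\sim_\bQ-(1-\epsilon)t\pi^*A.\]
By convexity, $(Z',\Delta+(1-\epsilon)t\Gamma)$ is klt for every $\Gamma$. So $(Z',\Delta)$ is a klt Fano pair with $\alpha(Z',\Delta)\ge1$. By \eqref{A},
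\[v(Z',\Delta)=(1-\epsilon)^nt^nA^n\ge(1-20d\epsilon)t^nv\ge t^{d-1}v-M_0t.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{str}]
Take $M=M_0+1$. Since $\alpha^dv\le d^d$, the hypothesis forces $\alpha<1$. Choose $B_i$ as in Lemma \ref{approx}(1) and rational numbers $t_i<\alpha(X,B_i)$ with $t_i\to\alpha$. Apply Theorem \ref{tech} for large $i$.
\end{proof}

The next construction reverses Theorem \ref{str}(1). It generalizes the cone over a Fano variety.

\begin{prop}\label{cone}
Let $(Z,\Delta)$ be klt weak Fano of dimension $d-1$, with $\Delta$ rational and $\alpha(Z,\Delta)\ge1$. Put $L=-(K_Z+\Delta)$. Let $\eta>0$ and $k\ge1+\eta$ be rational, and let $N,\Lambda$ be Cartier divisors with
\[(k-\eta)L\preceq N\preceq kL,\qquad0\le\Lambda\le k\Delta,\qquad\Lambda/k\preceq\eta L.\]
Put $\kappa=k+1-\eta$. Then there is a klt Fano pair $(X,B)$, with $X$ birational to $Z\times\bP^1$, such that
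\[\alpha(X,B)\ge\frac1{\kappa+2\eta},\qquad v(X,B)\ge(\kappa^{d-1}+\kappa^{d-2})\,v(Z,\Delta).\]
If $\Lambda=k\Delta$, then $B=0$.
\end{prop}

\begin{proof}
Take the $\bP^1$-bundle over $Z$ with disjoint sections $E,E'$ such that $E'-E$ is linearly equivalent to the pullback of $N+\Lambda$. Blow up the subscheme $\Lambda\subset E'\cong Z$. We get a normal variety $Y$ with a flat morphism $f\colon Y\to Z$ and a fibrewise $\mathbb G_m$-action. Locally $f$ is smooth or is given by $xy=\lambda$, where $\lambda$ is an equation of $\Lambda$.

Keep the names $E,E'$ for the strict transforms. Let $F'$ be the exceptional Cartier divisor and put $F=f^*\Lambda-F'$. Then $F$ and $F'$ are effective without common components, and
\[E'\sim E+F+f^*N,\qquad K_{Y/Z}+E+E'\sim0.\]
Put $\Delta_0=\Delta-\Lambda/k$, $L_0=L+\Lambda/k$ and
\[\mathcal L=-(K_Y+f^*\Delta_0)\sim_\bQ E+E'+f^*L_0.\]
For any pair $(Z,\Gamma)$, the pair $(Y,E+E'+f^*\Gamma)$ is crepant to the corresponding pair on the $\bP^1$-bundle. So if $(Z,\Gamma)$ is klt, it is lc, and $E,E'$ are its only lc places.

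The only invariant horizontal prime divisors are $E$ and $E'$. Hence the invariant effective $\bQ$-divisors $D\sim_\bQ\mathcal L$ are exactly the following, with $\tau\in[-1,1]\cap\bQ$ and $G\ge0$:
\begin{align*}
&(1+\tau)E+(1-\tau)E'+\tau F+f^*G,&&G\sim_\bQ L_0+\tau N&&(\tau\ge0),\\
&(1+\tau)E+(1-\tau)E'-\tau F'+f^*G,&&G\sim_\bQ L_0+\tau(N+\Lambda)&&(\tau\le0).
\end{align*}
Sections with different orders along $E$ are independent. So $h^0(m\mathcal L)\ge\sum_{j=0}^mh^0(mL_0+jN)$ for divisible $m$, and
\[\vol(\mathcal L)\ge d\int_0^1\vol(L_0+\tau N)\,d\tau\ge\frac{\kappa^d-1}{\kappa-1}L^{d-1}.\]

Fix such divisors $D_+$ with $\tau=1$ and $D_-$ with $\tau=-1/k$. The latter exists because $L-N/k\succeq0$. Let $D_0=E+E'+f^*(\Lambda/k+\Theta)$, where $\Theta\sim_\bQ L$ is general with small coefficients. The pencil spanned by multiples of $D_+$ and $D_-$ yields an effective $D'\sim_\bQ\mathcal L$ whose coefficients along $E$ and $E'$ are less than one. For small $\delta>0$, the pair $(Y,f^*\Delta_0+(1-\delta)D_0+\delta D')$ is then klt Calabi--Yau.

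Consequently the big divisor $\mathcal L$ has an ample model $\psi\colon Y\dashrightarrow X$. With $B=\psi_*f^*\Delta_0$, the pair $(X,B)$ is klt Fano of volume $\vol(\mathcal L)$. The map $\psi_*$ identifies $|\mathcal L|_\bQ$ with $|-(K_X+B)|_\bQ$, and it is crepant for the corresponding Calabi--Yau pairs.

By semicontinuity of log canonical thresholds, $\alpha(X,B)$ can be computed on $\mathbb G_m$-invariant divisors. Fix a rational number $0<c<1/(k+1+\eta)$ and an invariant $D$ as above. It suffices to find $\Omega\sim_\bQ\mathcal L$ with $\Omega\ge cD$ and $(Y,f^*\Delta_0+\Omega)$ lc. Take
\[\Omega=\begin{cases}cD+c\tau kD_-+(1-c-c\tau k)D_0&(\tau\ge0),\\ cD+c|\tau|D_++(1-c-c|\tau|)D_0&(\tau<0).\end{cases}\]
Using $F+F'=f^*\Lambda$, we find $\Omega\le E+E'+f^*(\Lambda/k+\Gamma+\Theta)$. Here $\Gamma\ge0$ is independent of $\Theta$, and in the two cases
\[\Gamma\sim_\bQ c(L_0+\tau kL),\qquad\text{respectively}\qquad\Gamma\sim_\bQ c(1+|\tau|)L_0.\]
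In both cases $\Gamma\preceq c(k+1+\eta)L$. Hence $(Z,\Delta+\Gamma)$ is klt, and it remains klt after adding a general $\Theta$. So $(Y,f^*\Delta_0+\Omega)$ is lc.
\end{proof}

\begin{cor}\label{sharp}
\begin{enumerate}
\item Let $(Z,\Delta)$ be as in Proposition \ref{cone}. There are klt Fano varieties $X_i$ birational to $Z\times\bP^1$ with $v(X_i)\to\infty$ and $\liminf\alpha(X_i)^{d-1}v(X_i)\ge v(Z,\Delta)$. In particular, $\alpha(X_i)^sv(X_i)\to\infty$ for $0\le s<d-1$.
\item There are $d$-dimensional klt Fano pairs of arbitrarily large volume with $\alpha^{d-1}v>c_{d-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) We may assume that $Z$ is $\bQ$-factorial. Fix $\eta$ with $\Delta\preceq\eta L$. Apply Proposition \ref{cone} with $N=kL$ and $\Lambda=k\Delta$, for $k$ large and divisible.

(2) Put $\eta=1/(8d)$ and fix an integer $k_0\ge2$. Consider the pairs $(Z,\Delta)$ as in Proposition \ref{cone} with $v(Z,\Delta)\ge\frac12$. By Theorem \ref{llx}, Lemma \ref{bdd}(2) applies to them. Write $L\sim_\bQ\sum x_jD_j$ accordingly, and fix an integer $Q\ge2\rho^2/\eta$. By Dirichlet's theorem there are integers $1\le q\le Q^\rho$ and $n_j$ with $|qk_0x_j-n_j|\le1/Q$ for all $j$. So Proposition \ref{cone} applies with
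\[N=\sum n_jD_j,\qquad\Lambda=0,\qquad k=qk_0+\eta/2.\]
The resulting pair has $v\ge k_0/2$ and
\[\alpha^{d-1}v\ge\frac{1+1/\kappa}{(1+2\eta/\kappa)^{d-1}}\,v(Z,\Delta)\ge\Bigl(1+\frac1{2\kappa+1}\Bigr)v(Z,\Delta).\]
The bound $\kappa\le Q^\rho k_0+1$ does not depend on $(Z,\Delta)$. It remains to choose $v(Z,\Delta)$ close enough to $c_{d-1}$.
\end{proof}

\begin{prop}\label{c2}
We have $c_1=1$ and $c_2=2$.
\end{prop}

\begin{proof}
Only $c_2\le2$ needs proof. Suppose that $(Z,\Delta)$ is a klt weak Fano surface pair with $\Delta$ rational, $\alpha(Z,\Delta)\ge1$ and $L^2>2$, where $L=-(K_Z+\Delta)$. Passing to the minimal resolution, we assume that $Z$ is smooth.

Let $C$ be a curve, with coefficient $1-a$ in $\Delta$. Then $L\succeq\tau C$ implies $\tau\le a$. If $C^2=-j<0$, filtering sections by their order along $C$ gives
\begin{equation}\label{surf}
L^2\le2\int_0^a(L-\tau C)\cdot C\,d\tau=2aL\cdot C+a^2j.
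\end{equation}
By adjunction, $0\le L\cdot C\le2-2p_a(C)-aj$. So $p_a(C)=0$ and $L^2\le4a-a^2j\le4/j$, which forces $j=1$. As $-K_Z$ is big, $Z$ is a del Pezzo surface, of degree $e\ge L^2>2$.

If $e\ge6$, then $Z$ is toric. The bound $\tau\le1$ for two adjacent invariant curves places the polygon of $L$ in a unit square, so $L^2\le2$. Hence $3\le e\le5$.

Choose a $(-1)$-curve $C$ minimizing $m=L\cdot C$. By \eqref{surf}, $m>\frac12$. The divisor $L'=L+mK_Z$ is nef and is pulled back from the del Pezzo surface $Z'$ obtained by contracting $C$. Put $k=-K_Z\cdot L'$. The Hodge index theorem on $Z'$ gives
\begin{equation}\label{hodge}
L^2\le em^2+2mk+\frac{k^2}{e+1}.
\end{equation}
The nef cone of $Z'$ is spanned by conic classes, of anticanonical degree $2$, and by pullbacks of lines in $\bP^2$, of degree $3$. On $Z$ each of these classes has a member containing $C$. Thus $L'\succeq\frac k3C$.

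If $e=5$, then $-K_{Z'}$ is a sum of three conic classes. So $-K_Z\succeq2C$ and $2m\le1$, a contradiction.

If $e=4$, then $-2K_{Z'}$ is a sum of five conic classes. So $-K_Z\succeq\frac32C$ and $\frac32m+\frac k3\le1$. Now \eqref{hodge} gives $L^2\le(36+12m-19m^2)/20<2$.

If $e=3$, choose $C'\in|-K_Z-C|$ meeting $C$ at a single point $p$, with multiplicity two. Take local coordinates $x,y$ at $p$ with $C=\{y=0\}$. Let $\nu$ be the monomial valuation with $\nu(x)=1$ and $\nu(y)=2$; its log discrepancy on $Z$ is $3$. We have $\nu(C+C')\ge4$. Each conic class from $Z'$ has a member with $\nu\ge2$. Each line class from $Z'$ has a member $C+C''$ with $p\in C''$, for which $\nu\ge3$. Hence $4m+k\le3$, and \eqref{hodge} gives $L^2\le\frac94-m^2<2$.
\end{proof}

For the necessity in Theorem \ref{bir} we need two series of threefolds. Birational unboundedness of klt Fano threefolds was first shown by Lin \cite{Lin03}. Here we also need control of $\alpha v$ in one series, and an obstruction that survives products with projective spaces in the other. We use the invariants of Clemens--Griffiths \cite{CG72} and Artin--Mumford \cite{AM72}.

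\begin{prop}\label{three}
\begin{enumerate}
\item The klt Fano threefolds with $\min\{\alpha,1\}\,v>1/16$ are birationally unbounded.
\item The unramified Brauer groups of klt Fano threefolds have unbounded order.
\end{enumerate}
\end{prop}

\begin{proof}
For $m,k\ge1$, give $u_0,u_1,z,y,x$ the weights $1,1,2m,(5k-1)m,5km$. In the corresponding weighted projective space consider
\[X_{m,k}=\{x^2=zy^2+f_1\cdots f_k\},\qquad f_i=z\,p_i(u_0,u_1,z)+h_i(u_0,u_1)^2,\]
where $p_i$ and $h_i$ are general of degrees $8m$ and $5m$. The curves $\Gamma_i=\{f_i=0\}\subset\bP(1,1,2m)$ are smooth and avoid the vertex. They meet transversally, away from $z=0$ and with no triple points.

The affine cone $\hat X$ over $X=X_{m,k}$ is a double cover of $\mathbb A^4$ branched along $R=\{zy^2+f_1\cdots f_k=0\}$. Away from the origin, $R$ is singular only where $y=f_i=f_j=0$ with $i\ne j$, or where $z=h_i=0$ and $y^2+\partial_z(f_1\cdots f_k)=0$. In both cases it is locally the product of a line and an $A_1$ surface singularity. So $(\mathbb A^4\setminus0,R)$ is lc and $\hat X\setminus0$ is klt. The $\mathbb G_m$-action on $\hat X$ is free in codimension one. Thus $X$ is klt Fano, with
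\[-K_X=\OO(m+2),\qquad v(X)=\frac{(m+2)^3}{(5k-1)m^2}.\]

Let $\sigma\ne0$ be a function of weight $j>0$ on $\hat X$. Its norm $\sigma'$ is a polynomial of ordinary degree at most $2j$, so $(\mathbb A^4,\frac1{2j}\dv\sigma')$ is lc. By convexity $(\mathbb A^4\setminus0,\frac12R+\frac1{4j}\dv\sigma')$ is lc, and hence so is $(X,\frac1{4j}\dv\sigma)$. This shows $\alpha(X)\ge\frac1{4(m+2)}$. In particular, $X_{m,1}$ satisfies the inequality in (1).

Let $S=\mathbb F_{2m}$ be the minimal resolution of $\bP(1,1,2m)$. Then $X$ is birational to the conic over $\bC(S)$ with Brauer class $\sum\gamma_i$, where $\gamma_i$ is the quaternion symbol $(z/u_0^{2m},f_i/u_0^{10m})$. The residue of $\gamma_i$ is trivial along $u_0=0$, where both orders are even. It is trivial along $z=0$, where $f_i$ is a square, and along the negative section, where it is constant. Along $\Gamma_i$ it is nontrivial, because $f_i(u_0,u_1,\zeta^2)$ is irreducible by Bertini's theorem. So $\gamma_i$ ramifies exactly along $\Gamma_i$.

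(1) For $k=1$, it follows that $X$ is birational to a standard conic bundle over $S$ with discriminant $\Gamma_1$. Its intermediate Jacobian is the Prym variety of a connected \'etale double cover of $\Gamma_1$. For these two facts see \cite{AM72,Pro18}.

The curve $\Gamma_1$ has genus $g=20m-4\ge16$ and a map of degree five to $\bP^1$. By the Castelnuovo--Severi inequality it has no such map of degree at most four. So it is not hyperelliptic, trigonal or bielliptic. By \cite[Section 7]{Mum74}, the singular locus of the Prym theta divisor then has dimension at most $g-6$. Hence the Prym variety is indecomposable and is not a Jacobian. By \cite{CG72}, it is a factor of the intermediate Jacobian of every smooth projective model of $X$. All these models have $b_3\ge2(20m-5)$, which proves (1).

(2) The kernel of $\Br\bC(S)\to\Br\bC(X)$ is generated by the class $\sum\gamma_i$ of the conic. So the $\gamma_i$ generate a group $(\bZ/2)^{k-1}$ in $\Br\bC(X)$. We check that $\gamma_i$ is unramified at every divisorial valuation $\nu$ of $\bC(X)$. Let $p$ be the centre of $\nu$ on $S$.

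If $p\notin\Gamma_i$, then $\gamma_i$ comes from $\Br\OO_{S,p}$ by purity. If $p$ lies on $\Gamma_i$ only, the same holds for $\sum_{j\ne i}\gamma_j$, which equals $\gamma_i$ over $\bC(X)$. Otherwise $p$ is a closed point with $z\ne0$. There the first entry of $\gamma_i$ is a square times a unit of $\OO_{S,p}$, so it is a square in the completion at $\nu$. In each case $\gamma_i$ is unramified at $\nu$.
\end{proof}

We now prove the remaining theorems. Let $(X,B)$ be a pair as in the definition of $\PP(d,s,\theta)$. If $\alpha\ge\alpha_0>0$, then $\alpha^dv>\alpha_0^{d-s}\theta$, and Theorem \ref{llx} bounds $X$. So in proving boundedness we may assume that $\alpha$ is small. If $s>d-2$ and $\alpha$ is small enough in terms of $d,s,\theta$, then
\begin{equation}\label{small}
\alpha^{d-2}v>\theta\alpha^{d-2-s}>2M,
\end{equation}
and Theorem \ref{str} applies.

\begin{proof}[Proof of Theorem \ref{aut}]
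Under \eqref{small}, the variety $X$ is ruled and
\[(d-1)!\,\dim\Aut(X)\ge v/2>\theta\alpha^{-s}/2.\]
So $\alpha$ is bounded below if $X$ is not ruled, or if $\dim\Aut(X)$ is bounded. Conversely, $\dim\Aut(X)$ is bounded in any bounded family. A reductive group acting faithfully on $X$ has rank at most $d$, hence bounded dimension.

For the last assertion, recall that a well-formed $\bP(a_0,\dots,a_d)$ has $\alpha=\min a_i/\sum a_i$ (see \cite{Amb16}), and that its automorphisms come from graded automorphisms of the polynomial ring. For $d\ge3$, take $\bP(2^{d-1},m,m)$, with $d-1$ weights equal to $2$ and with $m\ge3$ odd. Its automorphism group is $(\mathrm{GL}_{d-1}\times\mathrm{GL}_2)/\mathbb G_m$, it has $\alpha^{d-2}v=2(m+d-1)^2/m^2>2$, and its volume tends to infinity. For $d=2$, take $\bP(m,m+1,m^2-m-1)$ with $m\ge3$. Its automorphism group is a torus, its volume exceeds $1$, and its quotient singularities have unbounded order.
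\end{proof}

\begin{proof}[Proof of Theorem \ref{bir}]
Surfaces of Fano type are rational. If $d=3$ and $s>1$, then $X$ is rational for small $\alpha$, by Theorem \ref{str}(1). If $s\ge d-1$ and $\alpha$ is small, then $X$ is birational to $Z\times\bP^1$ with $\alpha(Z,\Delta)\ge1$ and $v(Z,\Delta)\ge\theta-M\alpha>\theta/2$. These $Z$ are bounded by Theorem \ref{llx}. This proves sufficiency.

For $d=3$ and $s\le1$, birational boundedness fails by Proposition \ref{three}(1). Let $d\ge4$ and $s<d-1$. Apply Lemma \ref{approx}(2) and Corollary \ref{sharp}(1) to $V\times\bP^{d-4}$, where $V$ is any klt Fano threefold. We see that $\PP(d,s,\theta)$ contains a variety birational to $V\times\bP^{d-3}$. The unramified Brauer group is a stable birational invariant. For a smooth projective rationally connected variety it is the torsion subgroup of $H^3(\,\cdot\,,\bZ)$, so its order is bounded on a birationally bounded set of such varieties. Proposition \ref{three}(2) completes the proof.
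\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s\ge d-1$. For small $\alpha$, Theorem \ref{str}(1) gives
\[\theta<\alpha^sv\le\alpha^{s-d+1}(c_{d-1}+M\alpha).\]
In cases (1) and (2) this bounds $\alpha$ below, so $\PP(d,s,\theta)$ is bounded. Log boundedness follows from Lemma \ref{bdd}(1).

If $s<d-1$, or if $s=d-1$ and $\theta<c_{d-1}$, Corollary \ref{sharp}(1) gives klt Fano varieties with $\alpha^sv>\theta$ and arbitrarily large volume. If $(s,\theta)=(d-1,c_{d-1})$, Corollary \ref{sharp}(2) gives pairs with these properties. By Lemma \ref{bdd}(1), the underlying varieties are unbounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
Boundedness follows from Theorem \ref{main}, the bound $c_n\le n^n$ and Proposition \ref{c2}. For the converse when $d=2,3$, take the projective cone over $(\bP^1)^{d-1}$ polarized by $\OO(m,\dots,m)$. It is toric, with $\alpha=1/(m+2)$ and $v=(d-1)(m+2)^d/m$. Thus $\alpha^{d-1}v>d-1$, while $v\to\infty$.
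\end{proof}

\end{document}
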